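# The Approximation Threshold of Flood Filling Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well the game Flood-It with $c$ colours can be approximated. Clifford, Jalsenius, Montanaro and Sach proved that optimal play is NP-hard for $c\ge3$, both in the standard game and in its free variant. We show that for both games, and for every fixed $c\ge 3$, the approximation threshold is exactly $c/2$. A deterministic polynomial time algorithm achieves this ratio, and none achieves $c/2-\varepsilon$ unless $\mathbf{NP}\subseteq\mathbf{DTIME}(N^{O(\log\log N)})$. Next we show that with an unbounded number of colours it is NP-hard to approximate either game on an $n\times n$ board within $n^{1/(\log\log n)^{O(1)}}$. Finally, we prove the conjecture of the same authors that a random board needs $\Omega(\sqrt c\,n)$ moves.

## 1 Introduction

Flood-It is played on an $n\times n$ board whose tiles carry colours from $\{1,\dots,c\}$. A *region* is a maximal set of equally coloured tiles connected through shared sides. A move recolours one region, which then merges with any neighbouring regions of its new colour. The player tries to reach a single region in as few moves as possible. In the standard game every move is made on the region of the top left tile, whereas in Free-Flood-It any region may be chosen.

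The main theorem of Clifford, Jalsenius, Montanaro and Sach [7] has two parts. Both games are NP-hard for each $c\ge3$, and with an unbounded number of colours neither has a constant factor approximation unless $\mathbf P=\mathbf{NP}$.

In this paper we sharpen both parts. We first give a $c/2$ approximation algorithm for both games. We then prove our main result, that no smaller ratio is achievable for any fixed $c\ge3$. With three colours, for example, the threshold is $3/2$. The reduction takes time $N^{O(\log\log N)}$, so this result needs the assumption used in Feige's threshold for set cover [11], which is stronger than $\mathbf P\ne\mathbf{NP}$. Next, assuming only $\mathbf P\neq\mathbf{NP}$, we raise the hardness factor for an unbounded number of colours to $n^{1/(\log\log n)^{O(1)}}$. We end by proving the conjecture on random boards from [7].

*History and related work:* The best approximation ratios known to us for general boards are those of [7], namely $c-1$ deterministically and about $2c/3$ with randomisation, for the standard game. Belmonte et al. [5] showed that fixing the tile from which one floods at most doubles the optimum, so such algorithms also apply to the free game at some loss. For Free-Flood-It with fixed height and fixed $c$, Meeks and Scott [14] gave an additive approximation and Zhou [18] recently gave an approximation scheme.

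Earlier hardness of approximation comes from the shortest common supersequence problem (SCS), through a reduction in [7] that doubles the alphabet. For unbounded alphabets, Jiang and Li [12] excluded constant ratios for SCS, and also a ratio $\log^\delta n$ unless NP has quasi-polynomial time algorithms. For fixed alphabets, the compendium [8] lists SCS as APX-complete. This yields only an unspecified constant above 1 for Flood-It, and the reduction does not cover $c=3$.

Our reduction uses the fact that a tile can be reached by many alternative routes. We make these routes correspond to the strategies of a prover in a version of the sum-check protocol of Lund, Fortnow, Karloff and Nisan [13]. The idea of encoding such protocols in strings and regular expressions comes from fine-grained complexity, in particular from Abboud and Rubinstein [2] and Chen et al. [6], who build on Aaronson and Wigderson [1]. Concatenation with a short inner code follows the approach of Schulman and Zuckerman [17] to insertions and deletions. The additional work here is to obtain the exact constant $c/2$ and to realise the routes on a board, where there are no barriers and the unused routes must be flooded too.

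### 1.1 Notation and definitions

We write $m(B)$ and $m_{\rm free}(B)$ for the optimal numbers of moves on a board $B$ in the two games, so $m_{\rm free}(B)\le m(B)$. Moves that change nothing are permitted. For words $u$ and $w$, the notation $u\preceq w$ means that $u$ is a subsequence of $w$. A *path* is a sequence of tiles in which consecutive tiles share a side.

Suppose the colours $w=w_1\dots w_m$ are played from a tile $p_0$ of initial colour $w_0$. A path $p_0,\dots,p_k$ *follows* $w$ if there are *times* $0=\tau_0\le\dots\le\tau_k\le m$ such that each $p_i$ has initial colour $w_{\tau_i}$. The time must increase whenever the colour changes along the path.

**Lemma 1.** *After $w$ is played from $p_0$, a tile lies in the region of $p_0$ if and only if it ends a path that follows $w$. This path can be taken to be simple.*

*Proof.* Tiles outside the region keep their initial colours. Move $j$ therefore adds exactly those outside tiles that are joined to the region by a path of initial colour $w_j$, and the first claim follows by induction on $j$. Cutting cycles out of a path keeps its times nondecreasing. ∎

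## 2 Cycling through the colours is good

Regard the colours as residues modulo $c$, and let $[x]\in\{0,\dots,c-1\}$ denote the residue of $x$. From a tile of colour $x$, the *upward* strategy plays $x+1,x+2,\dots$ and the *downward* strategy plays $x-1,x-2,\dots$, until the board is flooded. Our algorithm runs both strategies and keeps the shorter sequence. In the free game it also tries every starting tile.

**Theorem 1.** *For every $c\ge2$, this is a polynomial time $c/2$ approximation algorithm for both Flood-It and Free-Flood-It.*

*Proof.* Each run ends within $cn^2$ moves, so the time is polynomial.

In the standard game, let $w_1\dots w_m$ be optimal and let $w_0$ be the starting colour. The first $\sum_i[w_i-w_{i-1}]$ upward moves contain $w$ as a subsequence, as do the first $\sum_i[w_{i-1}-w_i]$ downward moves. By Lemma 1 both sequences flood the board. Their lengths add up to at most $cm$.

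Now fix an optimal free solution, with $m$ moves and final colour $\gamma$. Following Meeks and Scott [15], we pass to a spanning tree. Start with a spanning tree of each initial region. Whenever a recoloured region absorbs a neighbouring region, add one grid edge between the two. The result is a spanning tree $\mathcal T$ in which every region that ever occurs is a subtree.

Let $x_u$ be the colour of tile $u$. Let $d(u,v)$ be the sum of $[x_{y'}-x_y]$ over the steps $y\to y'$ of the tree path from $u$ to $v$, and put
$$W(u,v)=[x_u-\gamma]+d(u,v)+[\gamma-x_v].$$
A move recolours a monochromatic interval of this path, possibly empty. It affects only the two terms entering and leaving the interval. Their sum lies between $0$ and $2c-2$ and keeps its residue modulo $c$, so it changes by at most $c$. As $W(u,v)=0$ at the end of the game, the initial colours satisfy $W(u,v)\le cm$. From now on we use the initial colours.

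For a tile $p$, define
$$W_p(u,v)=[x_u-\gamma]+d(u,p)+d(p,v)+[\gamma-x_v].$$
This is a multiple of $c$, and it equals $W(u,v)$ if $p$ lies on the tree path from $u$ to $v$. We claim that some $p$ has $W_p(u,v)\le cm$ for all $u$ and $v$.

Otherwise, each $p$ has a pair with $W_p(u_p,v_p)\ge c(m+1)$. The tiles $u_p$ and $v_p$ must lie in the same component of $\mathcal T-p$. Let $p$ point to its neighbour in that component. A tree has fewer edges than vertices, so two tiles $p,p'$ point to each other. The tree paths from $u_p$ to $v_{p'}$ and from $u_{p'}$ to $v_p$ both cross the edge $pp'$, and hence
$$W_p(u_p,v_p)+W_{p'}(u_{p'},v_{p'})=W(u_p,v_{p'})+W(u_{p'},v_p)+d(p,p')+d(p',p)\le 2cm+c.$$
This is a contradiction, which proves the claim.

By Lemma 1, the upward strategy from the tile $p$ of the claim takes at most $\max_v d(p,v)$ moves, and the downward strategy takes at most $\max_u d(u,p)$. These two numbers add up to at most $cm$. ∎

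For $c=2$ this recovers the result of [7] that Free-Flood-It with two colours is in $\mathbf P$.

## 3 The complexity of approximating Flood-It

We now show that Theorem 1 is optimal. Lemma 2 builds a board from a collection of regular expressions. Lemma 3 supplies an encoding under which any word containing many dissimilar codewords is nearly $c/2$ times as long as one of them. Lemmas 4 and 5 turn constraints into regular expressions over this encoding.

A *loop* is a word of colours that does not start with 1, ends with 1, and has no two consecutive letters equal. A *pattern* $X$ describes a set $\mathcal L(X)$ of loops of a common length, called its *width*. A pattern is a single loop, a concatenation of two patterns, or a union of two patterns of equal width. Its *size* $|X|$ is the total length of the loops written in it. We say that a word $w$ *opens* $X$ if $u\preceq w$ for some $u\in\mathcal L(X)$.

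The gadget in the next proof generalises the nested layers of the diamonds in [7]. We also take from [7] the use of many copies to neutralise free moves.

**Lemma 2.** *Let $X_1,\dots,X_M$ be patterns of width $T$ over $c$ colours. Let $H\ge T$ and $K\ge2$ be integers, and put $R=3cHK$ and $\eta=T/(2K^2H)$. In time polynomial in $c,H,K$ and $\sum_e|X_e|$, one can construct a square board $B$ on these colours with the following properties.*

1. *If the sets $\mathcal L(X_e)$ have a common word, then $m(B)\le(1+1/K)RT$.*
2. *If every word of length at most $H$ opens at most $\eta M$ of the patterns, then $m_{\rm free}(B)\ge(1-1/K)^2RH$.*

*Proof.* We first work with arrays of *cells*, each of which is either coloured or a *wall*. A *king path* is a sequence of coloured cells in which consecutive cells coincide or share a side or a corner.

**Panels.** For a pattern $X$ of width $\ell$, we define a *panel* with columns $0,\dots,\ell$ and any prescribed height of at least $|X|-1$.

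- For a loop $u$, column 0 has colour 1 and column $i$ has colour $u_i$.
- For a concatenation, identify the last column of the first panel with column 0 of the second.
- For a union, put one panel above the other with a separating row between them. The two end cells of this row have colour 1 and its other cells are walls.

By induction, the two outer columns have colour 1, the top and bottom rows contain no walls, and every wall shares a side with a coloured cell. Panels also have the following two properties.

**(a)** Starting in column 0 and moving between coloured cells that share a side, one can reach any coloured cell with at most $\ell$ changes of colour. For each $u\in\mathcal L(X)$, one can reach column $\ell$ along cells whose colours spell $1u$ when consecutive repetitions are ignored.

**(b)** The colours of any king path from column 0 to column $\ell$ contain $1u$ as a subsequence, for some $u\in\mathcal L(X)$.

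Property (a) is immediate by induction, and (b) is clear for a loop. For a concatenation, apply (b) to the part of the path up to its first visit to the shared column, and to the part from its last visit onwards. For a union, take a subpath from column 0 to column $\ell$ whose inner cells avoid both these columns. The inner cells all lie on one side of the separating row. An end cell in that row can be shifted one row towards that side, keeping its colour and its adjacency to the path. Now apply (b) to the panel on that side.

**Vaults.** For $X=X_e$ we define nested rectangles $V_0,\dots,V_R$ whose borders have colour 1. Let $V_0$ be a column of $|X|$ cells of colour 1. We obtain $V_j$ from $V_{j-1}$ in three steps (see Figure 1).

- Attach a panel for $X$ of the same height as $V_{j-1}$, identifying its last column with the left column of $V_{j-1}$.
- Add a layer along the top, right and bottom sides. It consists of walls, except that its two cells in the leftmost column have colour 1.
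- Add a second such layer, entirely of colour 1.

We call $V_R$ the *vault* of $X$.

```
1 1 1 1 1 1 1 1 1 1 1
1 # # # # # # # # # 1
1 2 3 1 1 1 1 1 1 # 1
1 2 3 1 # # # # 1 # 1
1 2 3 1 2 3 1 # 1 # 1
1 # # 1 # # 1 # 1 # 1
1 3 2 1 3 2 1 # 1 # 1
1 3 2 1 # # # # 1 # 1
1 3 2 1 1 1 1 1 1 # 1
1 # # # # # # # # # 1
1 1 1 1 1 1 1 1 1 1 1
```
**Fig. 1.** The rectangle $V_2$ for the pattern $231\cup321$, with $V_0$ shortened to three cells. Walls are marked #.

Put $\Lambda=H+1$ and replace each cell by a $\Lambda\times\Lambda$ block of tiles. A coloured cell becomes a block of its colour. The tiles of walls are coloured according to one global checkerboard in colours 1 and 2. The board $B$ consists of $RH$ disjoint copies of each vault, each surrounded by a background of colour 1. The construction takes polynomial time.

**Proof of 1.** Let $u$ be a common word, and play it $R$ times. By (a) and Lemma 1, this floods the border of every $V_j$ in every vault. Any remaining tile is joined to such a border by a path with at most $T+\Lambda$ changes of colour. Hence $T+\Lambda$ cycles through the colours finish the game. They take at most $3cH\le RT/K$ moves.

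**Proof of 2.** Take an optimal free solution, each move of which names a tile and a colour. We may assume that it has fewer than $RH$ moves. For each $e$ we can then fix a copy of the vault of $X_e$ in which no tile is named.

Let $w$ be the sequence of colours played on the background region. A move that recolours a tile of a fixed copy acts on a region that also contains a tile outside the copy. This region meets the border of the copy, so it is the background region. The copy therefore evolves exactly as if $w$ were played from its border.

By Lemma 1, the copy contains a path from its border to $V_0$ that follows $w$. Let $\theta_j$ be the time of the first tile of this path in $V_j$, so that $0=\theta_R\le\dots\le\theta_0\le|w|$. The $R$ disjoint intervals $(\theta_j,\theta_{j-1}]$ are the *stages* of $e$.

We claim that if a stage has length less than $H$, then the letters of $w$ in it open $X_e$. Let $y$ be the first tile of the path in $V_{j-1}$, and let $x$ be the last earlier tile in a border cell of $V_j$. The times from $x$ to $y$ lie in $[\theta_j,\theta_{j-1}]$. This part of the path cannot contain $\Lambda$ consecutive wall tiles, as these would give $H$ changes of colour. After its wall tiles are deleted, consecutive tiles are therefore at distance at most $\Lambda$, so their cells form a king path. The inner cells of this king path lie in columns $1,\dots,T-1$ of the panel attached to $V_{j-1}$. After shifting the first cell by one row if necessary, we have a king path across that panel. By (b) its colours contain $1u$ for some $u\in\mathcal L(X_e)$. Consecutive letters of $1u$ differ, so their times strictly increase. This proves the claim.

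Call a stage *fast* if its length is at most $(1-1/K)H$, and let $F$ be the number of fast stages over all $e$. By the claim, a fast stage has length at least $T$.

Consider the intervals $(i,i+H]$ for integers $-H<i<|w|$. There are fewer than $2RH$ of them, and each fast stage lies in more than $H/K$ of them. By the claim and the hypothesis, one such interval contains fast stages for at most $\eta M$ values of $e$. It contains at most $H/T$ fast stages for each of these. Thus
$$F\cdot\frac HK\le 2RH\cdot\eta M\cdot\frac HT,$$
which gives $F\le RM/K$. Some $e$ therefore has at least $(1-1/K)R$ stages that are not fast, and $|w|\ge(1-1/K)^2RH$. ∎

The constant $c/2$ enters in the next lemma. After any position of a word, the next occurrences of the other $c-1$ colours are at distinct distances, whose average is at least $c/2$. We extend a map $\varphi$ from letters to words by concatenation.

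**Lemma 3.** *Fix $c\ge3$ and $1\le\beta<c/2$. There are constants $t\in\mathbb N$ and $\delta>0$ such that, for any alphabet $\Gamma$ of sufficiently large size $Q$, one can compute in deterministic time $Q^{O(1)}$ loops $\varphi(a)$, $a\in\Gamma$, over $c$ colours and of a common length $\ell=O(\log Q)$, with the following property.*

*Let $u_1,\dots,u_t\in\Gamma^s$ be words without repeated letters, any two of which share at most $\delta s$ letters. Then every common supersequence of $\varphi(u_1),\dots,\varphi(u_t)$ is longer than $\beta s\ell$.*

*Proof.* Choose rationals $\beta_1,\beta_2$ with $\beta<\beta_1<\beta_2<c/2$. Comparing derivatives at $\rho=1$ shows that some $\rho\in(0,1)$ satisfies
$$\frac{\rho+\rho^2+\dots+\rho^{c-1}}{c-1}\le\rho^{\beta_2}.\tag{1}$$
Choose positive integers $t$ and $D$ with $\rho^{(\beta_2/\beta_1-1)t}\le1/(2c)$ and $\beta_1(1-4/D)>\beta$. Set
$$\delta=1/(tD),\qquad L=2t\lceil\log_2Q\rceil,\qquad \ell=DL.$$

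Independently for each $a\in\Gamma$, draw a word $\psi(a)$ of length $\ell-2$. Its first letter is uniform among the colours other than 1, and each later letter is uniform among the colours other than its predecessor. To obtain the loop $\varphi(a)$, append a colour different from both 1 and the last letter, and then append 1. This is possible because $c\ge3$.

Fix a word $x$ of length $L$ and an interval of $k$ positions in $\psi(a)$. Match the letters of this interval greedily into $x$, at positions $J_1,\dots,J_k$. Put $J_0=0$, and put $J_i=\infty$ once the matching has failed. Given the earlier letters, the next letter is uniform on $c-1$ colours. Their next occurrences in $x$, where they exist, are at distinct positions. By (1), the conditional expectation of $\rho^{J_i}$ is at most $\rho^{\beta_2}\rho^{J_{i-1}}$. Markov's inequality now gives
$$\Pr[J_k\le L]\le\rho^{\beta_2k-L}.\tag{2}$$

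A *bad event* is specified by $t$ distinct letters $a_i$, a possibly empty interval in each $\psi(a_i)$, and a word $x$ of length $L$, where the intervals have total length greater than $tL/\beta_1$. It occurs if the contents of each interval form a subsequence of $x$. By (2) and independence, its probability is at most $\rho^{(\beta_2/\beta_1-1)tL}\le(2c)^{-L}$. There are at most $Q^t\ell^{2t}c^L$ bad events. The expected number that occur is thus at most $(Q\ell^2)^t2^{-L}$, which is less than 1 once $\ell^2<Q$.

Now fix the words $\psi(a)$ one at a time, never increasing the conditional expectation of this number. There are $Q^{O(1)}$ events, each depends on $t$ words, and each word has $Q^{O(1)}$ possible values. The conditional expectations can therefore be computed by enumeration in time $Q^{O(1)}$. At the end no bad event occurs.

Let $w$ be a common supersequence as in the statement, and fix an embedding of each $\varphi(u_i)$ in $w$. Cut $w$ into windows of length $L$, padding the last one. This cuts each $\varphi(u_i)$ into pieces of length at most $L$, one for each window.

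Discard every piece that contains one of the last two letters of a block $\varphi(a)$. This removes at most $2sL$ letters from each $\varphi(u_i)$, and every remaining piece lies within a single $\psi(a)$. Discard such a piece as well if $a$ occurs in another $u_j$. This removes at most $t\delta s\ell$ further letters from each $\varphi(u_i)$.

The surviving pieces in any one window come from distinct letters of $\Gamma$. As no bad event occurs, their total length is at most $tL/\beta_1$. Summing over the windows,
$$ts\ell\,(1-3/D)\le\left(\frac{|w|}L+1\right)\frac{tL}{\beta_1}.$$
Hence $|w|\ge\beta_1(1-3/D)s\ell-L\ge\beta_1(1-4/D)s\ell>\beta s\ell$. ∎

It remains to make different values of one variable lead to dissimilar words. Let $\mathbb F$ be a field with $q$ elements, let $h\ge1$, and take $\Gamma=\mathbb F^h\times\mathbb F$. For $f:\mathbb F^h\to\mathbb F$, let $\langle f\rangle$ be the word that lists the letters $(r,f(r))$ in lexicographic order of $r$. It has length $q^h$ and no repeated letters.

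For $z\in\{0,1\}^h$, we call $f$ *$z$-affine* if the map
$$x\mapsto f(r_1,\dots,r_{k-1},x,z_{k+1},\dots,z_h)\tag{3}$$
is affine for all $1\le k\le h$ and all $r_1,\dots,r_{k-1}\in\mathbb F$. A multilinear polynomial is $z$-affine for every $z$. The next lemma is the usual soundness argument for sum-check [13].

**Lemma 4.** *If $f$ and $g$ are $z$-affine and $f(z)\ne g(z)$, then they agree on at most a fraction $h/q$ of $\mathbb F^h$.*

*Proof.* Start at $z$, and replace its coordinates from left to right by independent uniform elements of $\mathbb F$. If $f-g$ is nonzero at the current point, then by (3) it is a nonzero affine function of the next coordinate. It therefore vanishes at the next point with probability at most $1/q$. A union bound over the $h$ steps completes the proof. ∎

**Lemma 5.** *Let $\varphi$ map $\Gamma$ to loops of length $\ell$. Let $z\ne z'$ lie in $\{0,1\}^h$, and let $P\subseteq\mathbb F^2$ be nonempty. In time polynomial in $q^h$ and $\ell$, one can construct a pattern $X$ with*
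$$\mathcal L(X)=\{\varphi(\langle f\rangle): f\text{ is $z$-affine and $z'$-affine, and }(f(z),f(z'))\in P\}.$$

*Proof.* We temporarily allow the empty set as an expression. We define $X(r;a,b)$ for $r\in\mathbb F^k$ and $a,b\in\mathbb F$. For $k=h$, it is $\varphi((r,a))$ if $a=b$, and it is empty otherwise. For $k<h$, put
$$X(r;a,b)=\bigcup_{A,A'}\ \prod_{x\in\mathbb F}X(rx;A(x),A'(x)).$$
The product denotes concatenation in order of $x$. The union ranges over the $q^2$ pairs of affine maps $\mathbb F\to\mathbb F$ with $A(z_{k+1})=a$ and $A'(z'_{k+1})=b$.

By downward induction on $k$, this expression describes exactly the encoded tables of those functions $f$ on $\{r\}\times\mathbb F^{h-k}$ such that

- $f(r,z_{k+1},\dots,z_h)=a$ and $f(r,z'_{k+1},\dots,z'_h)=b$, and
- the maps (3) for the coordinates $k+1,\dots,h$ are affine, for both $z$ and $z'$.

Indeed, $A$ and $A'$ are the two maps (3) for coordinate $k+1$, and the factors impose the conditions on the later coordinates.

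Let $X$ be the union over $(a,b)\in P$ of the expressions with $k=0$. Its size is at most $q^{3h+2}\ell$. It describes a nonempty set, since a multilinear polynomial can take any two values at $z$ and $z'$. Deleting the subexpressions that describe the empty set leaves a pattern. ∎

The last ingredient is the hardness of Label Cover.

**Fact 1 (PCP theorem and parallel repetition [3, 4, 16]).** *For every $\sigma>0$ there is a finite alphabet $\Sigma$ for which the following problem is NP-hard. Given constraints, each on two distinct $\Sigma$-valued variables, distinguish the case where some assignment satisfies all of them from the case where every assignment satisfies at most a fraction $\sigma$.*

Combining these results gives our main theorem.

**Theorem 2.** *Fix $c\ge3$ and $\varepsilon>0$. Unless $\mathbf{NP}\subseteq\mathbf{DTIME}(N^{O(\log\log N)})$, no polynomial time algorithm approximates $m(B)$ or $m_{\rm free}(B)$ within a factor $c/2-\varepsilon$ on square boards with $c$ colours.*

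*Proof.* Choose a rational $\beta\in[1,c/2)$ and an integer $K\ge2$ with
$$\frac{\beta(1-1/K)^2}{1+1/K}>\frac c2-\varepsilon.$$
Take $t$ and $\delta$ from Lemma 3, and apply Fact 1 with $\sigma=1/(cK^2t^2)$. Consider an instance of large size $N$ with $M$ constraints. We may assume that each constraint on its own is satisfiable.

Put $h=\lceil\log_2N\rceil$ and identify the variables with distinct points of $\{0,1\}^h$. Choose a prime $q=O(\log N)$ with $q\ge\max(|\Sigma|,h/\delta)$, and regard $\Sigma$ as a subset of $\mathbb F$. Compute $\varphi$ by Lemma 3, and a pattern $X_e$ for each constraint $e$ by Lemma 5. These patterns have width $T=q^h\ell$. Apply Lemma 2 with $H=\lfloor\beta T\rfloor$ to obtain a board $B$. The total time is $(Nq^h)^{O(1)}=N^{O(\log\log N)}$.

Suppose first that an assignment satisfies every constraint. Extend it to a multilinear polynomial $f$ on $\mathbb F^h$. Then $\varphi(\langle f\rangle)$ belongs to every $\mathcal L(X_e)$, so
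$$m_{\rm free}(B)\le m(B)\le(1+1/K)RT.$$

Suppose instead that no assignment satisfies more than $\sigma M$ constraints. Let $w$ be any word of length at most $H$. For each variable $z$, put
$$S_z=\{f(z): f\text{ is $z$-affine and }\varphi(\langle f\rangle)\preceq w\}\cap\Sigma.$$
If $S_z$ had $t$ elements, then by Lemma 4 the corresponding words $\langle f\rangle$ would pairwise share at most $\delta q^h$ letters. Lemma 3 would then give $|w|>\beta T$. Hence $|S_z|<t$.

Independently assign to each $z$ a uniform element of $S_z$, or an arbitrary value if $S_z$ is empty. If $w$ opens $X_e$, then the sets of the two variables of $e$ contain a satisfying pair, so $e$ is satisfied with probability at least $1/t^2$. The number of patterns opened by $w$ is therefore at most
$$\sigma t^2M=\frac M{cK^2}\le\frac{TM}{2K^2H}.$$
By Lemma 2,
$$m(B)\ge m_{\rm free}(B)\ge(1-1/K)^2R\lfloor\beta T\rfloor.$$

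For large $N$, the ratio between the bounds in the two cases exceeds $c/2-\varepsilon$. An approximation algorithm with that ratio, for either game, would distinguish the cases in time $N^{O(\log\log N)}$. ∎

## 4 The complexity with an unbounded number of colours

When the number of colours may grow, each value of each variable can have its own colour, and Lemma 2 gives a polynomial time reduction. We use the projection PCP that forms the main construction of Dinur, Harsha and Kindler, taken before their final sequential repetition. The passage from a PCP to a minimisation problem is in the manner of Dinur and Safra [10].

**Fact 2 (Dinur, Harsha and Kindler [9]).** *There are a constant $a$ and a polynomial time reduction that maps a SAT instance of size $N$ to a system of constraints with the following properties. Each constraint involves at most $k=O(\log\log N)$ variables and is given by the list of its satisfying tuples. If the instance is satisfiable, then so is the system. Otherwise, every assignment satisfies at most a fraction $\sigma=N^{-1/(\log\log N)^a}$ of the constraints.*

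**Theorem 3.** *There is a constant $b$ such that, for an unbounded number of colours, it is NP-hard to approximate $m(B)$ or $m_{\rm free}(B)$ on $n\times n$ boards within a factor $n^{1/(\log\log n)^b}$.*

*Proof.* Take a system of $M$ constraints from Fact 2. We may assume that $k\ge2$, that no list of tuples is empty, and that each variable $i$ occurs in $d_i\ge1$ constraints. We use the colours 1 and 2, and one further colour $(i,v)$ for each variable $i$ and each value $v$ listed for it.

Let $Y_{i,v}$ be the loop consisting of $d_i$ copies of the two-letter word $(i,v)\,1$. For a constraint $e$ and a satisfying tuple $\alpha$, concatenate one factor for each variable $i$, in a fixed order. The factor is $Y_{i,\alpha_i}$ if $i$ occurs in $e$, and $\bigcup_vY_{i,v}$ otherwise. Let $X_e$ be the union of these patterns over $\alpha$. It has polynomial size and width $T=2\sum_id_i\le2kM$.

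Put $g=\lfloor\sigma^{-1/(4k)}\rfloor$, which is at least $32k$ for large $N$. Apply Lemma 2 with $H=gT$ and $K=2$, so that $\eta=1/(8g)$. A satisfying assignment gives a word common to all $\mathcal L(X_e)$, and then $m(B)\le3RT/2$.

Now suppose the SAT instance is unsatisfiable, and let $w$ have length at most $H$. Let $S_i$ be the set of values $v$ for which $(i,v)$ occurs at least $d_i$ times in $w$. Then
$$\sum_e\sum_{i\in e}|S_i|=\sum_id_i|S_i|\le2gkM,$$
so at most $M/(16g)$ constraints have $\sum_{i\in e}|S_i|>32g^2k$.

Choose the value of each variable $i$ independently and uniformly from $S_i$, or arbitrarily if $S_i$ is empty. Each other constraint whose pattern is opened by $w$ is satisfied with probability at least $(32g^2k)^{-k}\ge g^{-3k}$. There are thus at most $\sigma g^{3k}M\le g^{-k}M\le M/(16g)$ of them. In total $w$ opens at most $\eta M$ patterns, and so $m_{\rm free}(B)\ge gRT/4$.

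The gap between the two cases is $g/6$. Padding with background if necessary, we have $N\le n\le N^{O(1)}$, and the theorem follows with $b=a+2$. ∎

## 5 Random boards

It was shown in [7] that every board with $2\le c\le n^2$ can be flooded in $O(\sqrt c\,n)$ moves, and that a random board needs $\Omega(n)$ moves with high probability. The authors conjectured that random boards in fact need $\Omega(\sqrt c\,n)$ moves. Their lower bound covers $c<32$, so the next theorem settles the conjecture.

Like them, we count paths. The new step is to cut a solution into blocks and remember only the set of colours in each block. This leaves few enough possibilities for a union bound.

**Theorem 4.** *Let $32\le c\le n^2$, and colour the tiles of an $n\times n$ board $B$ independently and uniformly with $c$ colours. Then*
$$\Pr\left[m(B)<\sqrt c\,n/768\right]\le2^{-\sqrt c\,n/6}.$$

*Proof.* Put $k=\lfloor c/32\rfloor\ge c/64$. Suppose first that $c>n^2/36$, so that $k\ge\sqrt c\,n/384$. If $m(B)<k$, then at most $k$ colours appear on the board. This has probability at most $2^c32^{-n^2}\le2^{-4n^2}$, which suffices.

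Otherwise, put $s=\lfloor n/(6\sqrt c)\rfloor\ge n/(12\sqrt c)$. As $sk\ge\sqrt c\,n/768$, it is enough to bound the probability that $m(B)<sk$. Fix at least $n^2/(16s^2)$ disjoint squares of side $2s-1$ on the board.

Given sets of colours $S_1,\dots,S_s$, call a square *easy* if it contains a simple path $p_1,\dots,p_s$ ending at its centre, with indices $j_1\le\dots\le j_s$ such that the colour of each $p_i$ lies in $S_{j_i}$. There are at most $4^s$ paths and at most $\binom{2s-1}{s}\le4^s$ sequences of indices. For fixed sets of size at most $k$, a square is therefore easy with probability at most $16^s32^{-s}=2^{-s}$. These events are independent for different squares.

If $m(B)<sk$, write the starting colour in front of an optimal solution, and cut the resulting word into $s$ consecutive blocks of at most $k$ letters. Let $S_j$ be the set of colours in block $j$. By Lemma 1, the centre of each square ends a simple path from the top left tile that follows the solution. This path has at least $s$ tiles, and its last $s$ tiles lie in the square. Hence every square is easy for these sets.

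There are at most $2^{cs}$ choices of the sets, and $cs\le n^2/(36s)$. Thus
$$\Pr[m(B)<sk]\le2^{\,cs-n^2/(16s)}\le2^{-n^2/(32s)}\le2^{-\sqrt c\,n/6}.\qquad∎$$

## 6 Conclusion and open problems

For every fixed $c\ge3$, cycling through the colours in the better direction attains the best possible approximation ratio $c/2$ in both games, unless $\mathbf{NP}\subseteq\mathbf{DTIME}(N^{O(\log\log N)})$.

We leave two questions open. First, does the same threshold hold under $\mathbf P\ne\mathbf{NP}$ alone? Our reduction is superpolynomial because Lemma 4 needs a field of size $\Omega(\log N)$. Second, can the factor in Theorem 3 be raised to a fixed power of $n$?
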